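\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem*{TheoD}{Theorem D}
\newtheorem{Lemm}{Lemma}
\newtheorem{Propo}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\lbd}{\lambda}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\Ea}{E_\alpha}
\newcommand{\Ma}{M_\alpha}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{On Sturm's theorem for time-fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what remains of Sturm's theorem on the number of sign changes when the time derivative in a one-dimensional autonomous parabolic equation is replaced by a Caputo derivative of order $\al\in(0,1)$. For every order and every Sturm--Liouville operator, two initial sign changes can produce arbitrarily many. A single sign change never splits if $\al\le\al_*=0.771667\ldots$, and it never reappears after disappearing if $\al\le 1/2$. Both thresholds are sharp for every operator with negative spectrum. As an application, the time-fractional heat flow in an insulated rod preserves unimodality if and only if $\al\le\al_*$. We also show that a one-dimensional diffusion observed at an independent log-concave time has a totally positive kernel of order two.
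\end{abstract}

\maketitle

\section{Introduction}

The time-fractional diffusion equation of order $\al\in(0,1)$ on the unit interval is
\begin{equation}
\label{Eq}
\partial_t^\al u\;=\;Lu,\qquad u(0,\cdot)\,=\,u_0,
\end{equation}
where
$$\partial_t^\al u(t,x)\;=\;\frac{1}{\Gamma(1-\al)}\int_0^t\frac{\partial_s u(s,x)}{(t-s)^\al}\,ds\qquad\mbox{and}\qquad Lf\;=\;\frac{1}{w}\,(pf')'\,-\,qf.$$
Throughout, the functions $p,q,w$ are smooth on $[0,1]$ with $p,w>0$, each endpoint carries a homogeneous Dirichlet, Neumann or Robin condition, and $u_0$ is continuous on $[0,1]$. Any operator $af''+bf'+cf$ with smooth coefficients and $a>0$ can be written in this way. Equation \eqref{Eq} is the basic model for subdiffusion, see \cite{MK}.

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and the scalar product of $L^2(w\,dx)$. We denote by $\mu_1<\mu_2<\cdots$ the eigenvalues of $-L$ and by $e_n$ its normalized eigenfunctions. The solution $u(t)=u(t,\cdot)$ of \eqref{Eq} is
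$$u(t)\;=\;\Ea(t^\al L)u_0\;=\;\sum_{n\ge1}\Ea(-\mu_nt^\al)\,\langle u_0,e_n\rangle\,e_n,$$
where $\Ea(z)=\sum_{n\ge0}z^n/\Gamma(1+\al n)$ is the Mittag-Leffler function, see \cite{Baz,SY}. One has $\Ea(z)=\int_0^\infty e^{zs}\Ma(s)\,ds$ for all complex $z$, with the Wright function
\begin{equation}
\label{Wright}
\Ma(s)\;=\;\sum_{n\ge0}c_{n+1}\,\frac{(-s)^n}{n!},\qquad c_n\,=\,\frac{1}{\Gamma(1-n\al)},
\end{equation}
which is entire, and positive on $[0,\infty)$. This gives the subordination formula \cite{BM,Baz}
\begin{equation}
\label{Sub}
u(t)\;=\;\int_0^\infty P_{st^\al}u_0\;\Ma(s)\,ds,
\end{equation}
where $P_s=e^{sL}$ is the heat semigroup. We write $h_s(x,y)$ for the kernel of $P_s$ with respect to $w(y)\,dy$. The maximum principle and the classical estimates $\mu_n\sim cn^2$, $|e_n|\le C$ and $|e_n'|\le Cn$, for which we refer to \cite{LS}, yield
\begin{equation}
\label{Heat}
0\le h_s\le Cs^{-1/2}e^{Cs},\qquad\|P_sf\|_\infty\le Ce^{Cs}\|f\|_\infty,\qquad\|P_sf\|_{C^1}\le Cs^{-3/4}e^{Cs}\|f\|.
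\end{equation}
Here and below, $c$ and $C$ are positive constants which may change from line to line.

Let $S(f)$ be the number of sign changes of a continuous function $f$ on $(0,1)$. In the classical case $\al=1$, Sturm \cite{St} discovered in 1836 that the function $t\mapsto S(u(t))$ is non-increasing. Since the works of Matano \cite{Mat} and Angenent \cite{Ang}, this theorem has been a principal tool for parabolic equations in one space variable, and an account is given in \cite{Gal}. The case $S(u_0)=0$ is the maximum principle. Its extension to $\al<1$ is visible on \eqref{Sub}, and has been established for much more general equations, see e.g. \cite{LRY,Lu}. To the best of our knowledge, it has remained open whether the rest of Sturm's theorem extends to $\al<1$, even for $Lf=f''$ and even in the weak form $S(u(t))\le S(u_0)$. The usual proofs follow the nodal domains of $u$ back to the initial line, and this breaks down in the presence of memory. Our first result shows that no bound at all is possible as soon as $S(u_0)\ge2$.

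\begin{TheoA}
Let $\al\in(0,1)$, the operator $L$ and the integer $N$ be arbitrary. For every $t>0$ small enough, there exists $u_0\in C_c^\infty(0,1)$ such that $S(u_0)=2$ and $S(u(t))\ge N$.
\end{TheoA}

The proof exploits the corner of the fundamental solution on the diagonal, and it also applies to $Lf=f''$ on the real line at every time.

This leaves the case of a single sign change, where the answer depends on $\al$. We will need the following theorem of Ferreira and Simon, see Theorem B in \cite{FS} and its proof. The function
$$\rho(\al)\;=\;c_2^2-c_1c_3\;=\;\frac{1}{\Gamma(1-2\al)^2}\,-\,\frac{1}{\Gamma(1-\al)\,\Gamma(1-3\al)}$$
has a unique zero $\al_*=0.771667\ldots$ in $(0,1)$, it is negative on $(\al_*,1)$, and
\begin{equation}
\label{LC}
\Ma\ \mbox{is log-concave on}\ [0,\infty)\quad\Longleftrightarrow\quad\al\le\al_*.
\end{equation}

\begin{TheoB}
{\em (a)} If $\al\le\al_*$ and $S(u_0)\le1$, then $S(u(t))\le1$ for all $t>0$.

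\smallskip

\noindent
{\em (b)} Suppose $\al_*<\al<1$ and $\mu_1>0$. For every $t$ large enough, there exists $u_0$ such that $S(u_0)=1$ and $S(u(t))=\infty$.
\end{TheoB}

The condition $\mu_1>0$ holds, for example, under Dirichlet conditions with $q\ge0$. Observe that the threshold depends neither on the coefficients nor on the boundary conditions, and that the property fails for orders arbitrarily close to $1$ although it holds for $\al=1$.

The closest earlier result we know of is the application of \eqref{LC} given in \cite{FS}. It concerns the equation of order $2\al\in(1,2)$ with $Lf=f''$ on the real line, whose solution is a sum of two convolutions to which Ibragimov's theorem \cite{Ib} applies. In our situation there is no convolution in space, and the function $\Ma$ acts on the time variable. The main step for Part (a) is Lemma \ref{Time} below, which transfers log-concavity in time to total positivity in space for an arbitrary operator $L$. Part (b) is obtained by solving \eqref{Eq} backwards from a final state which vanishes on an interval.

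Since the operators $\Ea(t^\al L)$ do not form a semigroup, the bound $S(u(t))\le S(u_0)$ does not imply that $S(u(t))$ is monotone in $t$. A sign change might leave through the boundary and come back later. This is governed by a second threshold.

\begin{TheoC}
{\em (a)} If $\al\le1/2$ and $S(u_0)\le1$, then $t\mapsto S(u(t))$ is non-increasing on $[0,\infty)$.

\smallskip

\noindent
{\em (b)} Suppose $1/2<\al<1$ and $\mu_1>0$. There exist $u_0$ with $S(u_0)=1$ and $t_1>0$ such that $u(t_1)$ is positive on $(0,1)$ and $u(t)$ changes sign for all $t$ large enough.
\end{TheoC}

For $\mu_1>0$, these three theorems decide both forms of Sturm's theorem for every order $\al$ and every value of $S(u_0)$. Our last result deals with the number of hot spots in an insulated rod. A function on $[0,1]$ is called unimodal if it is non-decreasing on $[0,z]$ and non-increasing on $[z,1]$ for some $z\in[0,1]$.

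\begin{TheoD}
Suppose that $q=0$ and that both boundary conditions are of Neumann type. If $\al\le\al_*$ and $u_0$ is unimodal, then $u(t)$ is unimodal for all $t>0$. If $\al_*<\al<1$, then for every $t$ large enough there exists a positive unimodal $u_0$ such that $u(t)$ has infinitely many local maxima.
\end{TheoD}

The four theorems are proved in the next four sections. In the last one we show that log-concavity is necessary in Lemma \ref{Time}, we consider source terms, and we list the cases which are not covered by our results.

\section{Proof of Theorem A}

We start with an observation which will also be used for Theorem C. For $\al\le\al_*$, the function
$$\sigma_\al\;=\;-\Ma'/\Ma$$
is analytic and non-decreasing on $[0,\infty)$ by \eqref{LC}. It is unbounded because $\Ma$ has all exponential moments. Hence, it increases strictly to $\infty$.

We first consider $Lf=f''$ on the real line, at time $t=1$. The solution is then the convolution of $u_0$ with the kernel
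\begin{equation}
\label{Line}
k(x)\;=\;\int_0^\infty\frac{e^{-x^2/4s}}{\sqrt{4\pi s}}\,\Ma(s)\,ds\;=\;\frac12\,M_{\al/2}(|x|).
\end{equation}
This identity is classical \cite{Mai}, both sides having Fourier transform $\Ea(-\xi^2)$. Set $M=M_{\al/2}$ and $\sigma=\sigma_{\al/2}$. The above observation applies since $\al/2<\al_*$, and by \eqref{Wright} we have
$$\beta\;=\;-M'(0)\;=\;\frac{1}{\Gamma(1-\al)}\;>\;0.$$

Write $M''/M=\sigma^2-\sigma'=F(\sigma)$, which defines a function $F$ on $(\sigma(0),\infty)$. If $F$ were concave, it would be bounded above by an affine function, and we would have $\sigma'\ge\sigma^2/2$ near infinity. This is impossible because $\sigma$ is positive there and finite everywhere. Hence, there exist $0<z_1<z_2<z_3$ and $\theta\in(0,1)$ such that
$$\sigma(z_2)\,=\,\theta\sigma(z_1)+(1-\theta)\sigma(z_3)\qquad\mbox{and}\qquad F(\sigma(z_2))\,<\,\theta F(\sigma(z_1))+(1-\theta)F(\sigma(z_3)).$$
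Choosing for $(a_1,a_2,a_3)$ a suitable positive multiple of $(\theta/M(z_1),-1/M(z_2),(1-\theta)/M(z_3))$, we get $a_1>0$, $a_2<0$, $a_3>0$ and
$$\sum_{i=1}^3a_i\,M(z_i-x)\;=\;x^2+O(x^3),\qquad x\to0.$$
Since $\sigma(z_1)\neq\sigma(z_2)$, there also exist $b_1,b_2\in\rl$ such that
$$b_1M(z_1-x)\,+\,b_2M(z_2-x)\;=\;1+O(x^2),\qquad x\to0.$$

Fix $N\ge1$ and introduce, for $\eps>0$, the signed measure
$$\pi_\eps\;=\;\frac{\eps}{\beta}\sum_{j=-N}^N\delta_{j\eps}\;+\;\sum_{i=1}^3a_i\delta_{z_i}\;+\;d_\eps\,(b_1\delta_{z_1}+b_2\delta_{z_2}),$$
where $d_\eps=-(2N+1)\eps M(0)/\beta+\eps^2(N(N+1)+1/8)$. If $\eps$ is small, the signs of its atoms read $+,\ldots,+,-,+$ from left to right. For every fixed $y\in\rl$, the three Taylor expansions give
$$2\,(k*\pi_\eps)(\eps y)\;=\;\eps^2\,\Big(y^2\,-\sum_{j=-N}^N|y-j|\,+\,N(N+1)\,+\,\frac18\Big)\;+\;O(\eps^3).$$
The sum over $j$ equals $y^2+N(N+1)$ at the integers of $[-N,N]$, and it is affine between two consecutive integers. Therefore, the expression in parentheses equals $1/8$ at the integers and $-1/8$ at the half-integers of $[-N,N]$. We fix $\eps$ small enough and replace the atoms of $\pi_\eps$ by narrow smooth bumps with the same masses. Since $k$ is continuous, we obtain a function $g\in C_c^\infty(\rl)$ with two sign changes such that $k*g$ takes non-zero values of alternating signs at $4N+1$ points. This settles the case of the real line, where all times are equivalent by scaling.

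We now come back to \eqref{Eq}. Set $a=p/w$, $T=t^\al$, $\delta=\sqrt{a(1/2)\,T}$ and $y=(x-1/2)/\delta$. We choose
$$u_0(x)\;=\;g(y),$$
which belongs to $C_c^\infty(0,1)$ and has two sign changes when $t$ is small. Let $v(s,y)$ be the bounded solution of $\partial_sv=\partial_y^2v$ on the real line with $v(0,\cdot)=g$. Let $\zeta\in C_c^\infty(0,1)$ be equal to $1$ near $1/2$, and set $W(s,x)=\zeta(x)\,v(s,y)$. For small $t$ we have $W(0,\cdot)=u_0$ and
$$\partial_sW-TLW\;=\;\zeta(x)\Big(1-\frac{a(x)}{a(1/2)}\Big)\partial_y^2v\;+\;O(\delta)\;=\;O(\delta)$$
uniformly in $x$ and locally uniformly in $s\ge0$. Indeed, $|a(x)-a(1/2)|\le C\delta|y|$, and the functions $v$, $\partial_yv$ and $y\,\partial_y^2v$ are bounded for bounded $s$. By Duhamel's formula and \eqref{Heat}, it follows that $(P_{sT}u_0)(1/2+\delta y)\to v(s,y)$ as $t\to0$, for all $s>0$ and $y\in\rl$. Dominated convergence in \eqref{Sub} then gives
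$$u(t,1/2+\delta y)\;\longrightarrow\;(k*g)(y),\qquad t\to0.$$
Applying this at the above $4N+1$ points, we get $S(u(t))\ge4N$ for all $t$ small enough.

\qed

\section{Proof of Theorem B}

We recall some standard facts on Green functions, see e.g. \cite{LS}. For $\lbd>-\mu_1$, the operator $G_\lbd=(\lbd-L)^{-1}$ has the kernel
\begin{equation}
\label{Green}
G_\lbd(x,y)\;=\;\int_0^\infty e^{-\lbd s}\,h_s(x,y)\,ds\;=\;\varphi_\lbd(x\wedge y)\,\psi_\lbd(x\vee y)
\end{equation}
with respect to $w(y)\,dy$. Here $\varphi_\lbd$ and $\psi_\lbd$ solve $Lf=\lbd f$, satisfy the boundary condition at $0$ and at $1$ respectively, and are normalized by $p\,(\varphi_\lbd'\psi_\lbd-\varphi_\lbd\psi_\lbd')=1$. They can be chosen continuous in $\lbd$, with $\varphi_\lbd>0$ on $(0,1]$ and $\psi_\lbd>0$ on $[0,1)$.

\subsection{Proof of Part (a)}

A non-negative kernel $K$ on $(0,1)^2$ is totally positive of order two, or ${\rm TP}_2$, if
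$$K(x,y)K(x',y')\;\ge\;K(x,y')K(x',y)\qquad\mbox{for all $x<x'$ and $y<y'$.}$$
The heat kernel $h_s$ is ${\rm TP}_2$ for every $s>0$. This is the kernel form of the classical Sturm theorem for one sign change, and a particular case of the Karlin--McGregor theorem \cite{KM}.

We say that a function $f$ is of type $(-,+)$ if there are no $x<x'$ such that $f(x)>0>f(x')$. Thus, $S(f)\le1$ if and only if $f$ or $-f$ is of type $(-,+)$. It is well known \cite{Kar} that ${\rm TP}_2$ kernels preserve this type, and the argument is short. If $f=f_+-f_-$ is of type $(-,+)$, then the set $\{f<0\}$ lies to the left of the set $\{f>0\}$, so that
$$Kf_-(x)\,Kf_+(x')\;\ge\;Kf_+(x)\,Kf_-(x')$$
for all $x<x'$. This inequality excludes $Kf(x)>0>Kf(x')$. By \eqref{Sub} and \eqref{LC}, Part (a) is hence a consequence of the next lemma, applied to $m(s)=t^{-\al}\Ma(st^{-\al})$.

\begin{Lemm}
\label{Time}
Let $m$ be a non-negative log-concave function on $[0,\infty)$ such that $m(s)=O(e^{-\lbd s})$ for every $\lbd>0$. Then the kernel
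$$K(x,y)\;=\;\int_0^\infty h_s(x,y)\,m(s)\,ds$$
is ${\rm TP}_2$.
\end{Lemm}

More precisely, we obtain that for $\al\le\al_*$,
\begin{equation}
\label{Type}
\mbox{$u_0$ is of type $(-,+)$}\quad\Longrightarrow\quad\mbox{$u(t)$ is of type $(-,+)$ for all $t>0$.}
\end{equation}

\qed

\medskip

\noindent
{\bf Proof of Lemma \ref{Time}}. All the integrals below converge absolutely by \eqref{Heat}. Fix $x<x'$ and $y<y'$ in $(0,1)$, and set
$$\Delta(s,s')\;=\;h_s(x,y)\,h_{s'}(x',y')\,-\,h_s(x,y')\,h_{s'}(x',y).$$
This function need not be non-negative for $s\neq s'$. The determinant to be studied is
$$K(x,y)K(x',y')-K(x,y')K(x',y)\;=\;\int_0^\infty\!\!\int_0^\tau m(s)\,m(\tau-s)\,\Delta(s,\tau-s)\,ds\,d\tau.$$
The function $s\mapsto m(s)m(\tau-s)$ is log-concave on $[0,\tau]$ and symmetric about $\tau/2$. Its non-empty superlevel sets are therefore intervals with endpoints $a$ and $\tau-a$, for some $a\in[0,\tau/2]$. Integrating over the levels, we see that it suffices to prove
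\begin{equation}
\label{Seg}
J(a,b)\;=\;\int_0^b\Delta(a+s,a+b-s)\,ds\;\ge\;0\qquad\mbox{for all $a\ge0$ and $b>0$.}
\end{equation}

We begin with the case $a=0$, and write $H_b(x,x';y,y')=J(0,b)$. By \eqref{Heat}, this is a continuous function of $b>0$. For large $\lbd$, its Laplace transform is
$$D_\lbd\;=\;G_\lbd(x,y)\,G_\lbd(x',y')\,-\,G_\lbd(x,y')\,G_\lbd(x',y).$$
Since $G_\lbd$ is symmetric, we can exchange the pairs $(x,x')$ and $(y,y')$ if necessary, and suppose $x\le y$. If $x'\le y$, then $D_\lbd=0$ by \eqref{Green}, whence $H_b=0$. If $x'>y$, then \eqref{Green} gives
$$D_\lbd\;=\;G_\lbd(x,y)\;\tilde\varphi_\lbd(x'\wedge y')\,\psi_\lbd(x'\vee y')\qquad\mbox{with}\qquad\tilde\varphi_\lbd\,=\,\varphi_\lbd-\frac{\varphi_\lbd(y)}{\psi_\lbd(y)}\,\psi_\lbd.$$
The function $\tilde\varphi_\lbd$ solves $Lf=\lbd f$, vanishes at $y$, and has the same Wronskian with $\psi_\lbd$ as $\varphi_\lbd$. Hence, $\tilde\varphi_\lbd(x'\wedge y')\,\psi_\lbd(x'\vee y')$ is the Green function of $L$ on $[y,1]$, with a Dirichlet condition at $y$ and the original condition at $1$. If $\tilde h_s$ denotes the corresponding heat kernel, Laplace inversion yields
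\begin{equation}
\label{Conv}
H_b(x,x';y,y')\;=\;\int_0^bh_s(x,y)\,\tilde h_{b-s}(x',y')\,ds\;\ge\;0.
\end{equation}

We next suppose $a>0$. The formula defining $H_b(\xi,\xi';y,y')$ makes sense for all $\xi,\xi'\in(0,1)$, and the change of variable $s\mapsto b-s$ shows that it is antisymmetric in $(\xi,\xi')$. By the semigroup property,
\begin{align*}
J(a,b)\;&=\;\iint h_a(x,\xi)\,h_a(x',\xi')\,H_b(\xi,\xi';y,y')\,w(\xi)w(\xi')\,d\xi\,d\xi'\\
&=\;\iint_{\xi<\xi'}\begin{vmatrix}h_a(x,\xi)&h_a(x,\xi')\\ h_a(x',\xi)&h_a(x',\xi')\end{vmatrix}\,H_b(\xi,\xi';y,y')\,w(\xi)w(\xi')\,d\xi\,d\xi'.
\end{align*}
The last integrand is non-negative, because $h_a$ is ${\rm TP}_2$ and by the case $a=0$. This proves \eqref{Seg}.

\qed

\begin{Rem}
The two extreme cases of Lemma \ref{Time} are classical. A deterministic time gives the heat kernel, and an exponential time gives the Green function, whose total positivity is a basic result of Gantmacher and Krein \cite{GK}. The factorization of $D_\lbd$ is a one-dimensional instance of Fomin's identity \cite{Fo}. The use of the symmetric unimodality of $m(s)m(\tau-s)$ is familiar from Proschan's work on peakedness \cite{Pr}. The point of the above proof is that each symmetric segment of times splits into a part common to both kernels and a complete convolution, and that each of these is covered by one of the two extreme cases.
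\end{Rem}

\subsection{Proof of Part (b)}

We suppose $\mu_1>0$ and set $A=-L$, $G=G_0=A^{-1}$ and $\omega=\varphi_0\psi_0$. The functions $\varphi_0$ and $\psi_0$ are bounded, and they can only vanish, to the first order, at $0$ and at $1$ respectively. Hence, \eqref{Green} implies $c\,\omega(x)\omega(y)\le G(x,y)\le C\omega(x)$. Since $\partial_xG$ is bounded as well, we obtain
\begin{equation}
\label{Up}
|Gg|\,\le\,C\,\|g\|\,\omega\qquad\mbox{and}\qquad\|Gg\|_{C^1}\,\le\,C\,\|g\|
\end{equation}
for all $g\in L^2$, and
\begin{equation}
\label{Low}
\inf_{(0,1)}\,Gg/\omega\;>\;0\qquad\mbox{if $g\ge0$ and $\|g\|>0$.}
\end{equation}

We first construct the final state. Let $\chi$ be a smooth non-decreasing function which vanishes on $[0,1/2]$ and is positive on $(1/2,1]$. For $\lbd>-\mu_1$, let $z_\lbd\in(1/2,1)$ be the barycentre of the measure $\chi\,\omega\,\psi_\lbd\,w\,dx$, and set
$$f_\lbd(x)\;=\;\chi(x)\,\omega(x)\,(x-z_\lbd)\qquad\mbox{and}\qquad U_\lbd\;=\;G_\lbd f_\lbd.$$
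By the choice of $z_\lbd$, the integral $\int_x^1\psi_\lbd f_\lbd w\,dy$ is zero for $x\le1/2$ and positive for $x\in(1/2,1)$. By \eqref{Green}, the function $U_\lbd$ thus vanishes on $[0,1/2]$, and the formula
$$\Big(\frac{U_\lbd}{\psi_\lbd}\Big)'(x)\;=\;\frac{1}{p(x)\,\psi_\lbd(x)^2}\int_x^1\psi_\lbd f_\lbd w\,dy$$
shows that it is positive on $(1/2,1)$. Moreover, $z_\lbd\to z_0$ and $\|U_\lbd-U_0\|\to0$ as $\lbd\to0$.

We next invert the solution operator. By \eqref{Wright} and Watson's lemma, we have
\begin{equation}
\label{Asy}
\Ea(-z)\;=\;\frac{c_1}{z}\,-\,\frac{c_2}{z^2}\,+\,\frac{c_3}{z^3}\,+\,O(z^{-4}),\qquad z\to\infty.
\end{equation}
Since $c_1>0$ and $\Ea(-z)>0$, we can write
$$\frac{c_1}{\Ea(-z)}\;=\;z\,+\,\kappa\,+\,\frac{r(z)}{z},\qquad z>0,$$
where $\kappa=c_2/c_1$ and $r$ is a bounded continuous function such that
$$\lim_{z\to\infty}r(z)\;=\;\gamma\;=\;\rho(\al)/c_1^2.$$
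The assumption $\al>\al_*$ means that $\gamma<0$. For $T=t^\al$ and $U$ in the domain of $L$, set
$$\cR U\;=\;(TA+\kappa)\,U\,+\,T^{-1}G\,r(TA)\,U.$$
By the spectral theorem, the solution of \eqref{Eq} with $u_0=\cR U$ satisfies $u(t)=c_1U$.

We now take $T$ large and $\lbd=\kappa/T$, so that $(TA+\kappa)U_\lbd=Tf_\lbd$. This gives
$$\frac{\cR U_\lbd}{\omega}(x)\;=\;T\chi(x)(x-z_\lbd)\,+\,\frac{g_T(x)}{T}\qquad\mbox{with}\qquad g_T\,=\,\frac{G\,r(TA)\,U_\lbd}{\omega}\cdot$$
Because $\mu_1>0$, the operator $r(TA)$ converges in norm to $\gamma\,{\rm Id}$ as $T\to\infty$. By \eqref{Up}, the function $g_T$ converges to $\gamma\,GU_0/\omega$ uniformly on $(0,1)$, and $g_T'$ stays bounded on compact subsets. By \eqref{Low}, we deduce that $-C\le g_T\le-c$ on $(0,1)$ for all $T$ large enough.

Let $I\subset(1/2,1)$ be a non-degenerate compact interval centred at $z_0$, on which the derivative of $\chi(x)(x-z_0)$ is positive. It follows from the above that for every fixed $T$ large enough, the function $\cR U_\lbd/\omega$ has the three following properties:
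\begin{itemize}
\item[(i)] it is bounded above by a negative constant to the left of $I$;
\item[(ii)] it has a positive derivative on $I$;
\item[(iii)] it is bounded below by a positive constant to the right of $I$.
\end{itemize}

Finally, let $\eta\in C_c^\infty(0,1/2)$ take alternating signs along an infinite monotone sequence. By \eqref{Up}, the function $\cR\eta/\omega$ is bounded on $(0,1)$ and of class $C^1$ on $I$. If $\eps>0$ is small enough, the continuous function
$$u_0\;=\;\cR(U_\lbd+\eps\eta)$$
is such that $u_0/\omega$ still satisfies (i), (ii) and (iii), whence $S(u_0)=1$. On the other hand, we have $u(t)=c_1\eps\eta$ on $[0,1/2]$, whence $S(u(t))=\infty$.

\qed

\begin{Rem}
\label{Gap}
(a) The sign of $\gamma$ is that of the second derivative of $1/\Ea(-z)$ at infinity, which was computed in \cite{FS} in connection with generalized entropies. Here, the term $\gamma\,G/T$ is the leading non-local part of the inverse of the solution operator. It fixes the sign of the initial data on the interval where the final state vanishes.

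\medskip

(b) Part (b) does not extend to $Lf=f''$ on the real line, where there is no spectral gap. Indeed, the kernel $k$ in \eqref{Line} is log-concave on $\rl$, because $M_{\al/2}$ is log-concave and decreasing. Hence, $k(x-y)$ is ${\rm TP}_2$ and a single sign change never splits, whatever $\al\in(0,1)$.
\end{Rem}

\section{Proof of Theorem C}

\subsection{Proof of Part (a)}

Since $u(t)$ keeps a constant sign when $u_0$ does, we may suppose that $S(u_0)=1$ and that $u_0$ is of type $(-,+)$. By Theorem B, we need to show that $S(u(t_1))=0$ implies $S(u(t_2))=0$ for $0<t_1<t_2$. It is enough to consider the case $u(t_1)\ge0$, because the case $u(t_1)\le0$ reduces to it on replacing $u(t,x)$ by $-u(t,1-x)$ and reflecting the operator.

For $f\in C^1[0,1]$ satisfying the boundary conditions, set $\ell(f)=f'(0)$ if the condition at $0$ is of Dirichlet type, and $\ell(f)=f(0)$ otherwise. If $f\ge0$, then $\ell(f)\ge0$. If $\ell(f)>0$, then $f$ is positive immediately to the right of $0$, and hence
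\begin{equation}
\label{Trace}
\mbox{$f$ is of type $(-,+)$ and $\ell(f)>0$}\quad\Longrightarrow\quad f\ge0.
\end{equation}
Consider the function
$$b(s)\;=\;\ell(P_su_0)\;=\;\sum_{n\ge1}e^{-\mu_ns}\,\langle u_0,e_n\rangle\,\ell(e_n),\qquad s>0.$$
It is analytic, and it is not identically zero since $\ell(e_n)\neq0$ for all $n$. Its zeroes are thus isolated. The function $P_su_0$ is of type $(-,+)$ because $h_s$ is ${\rm TP}_2$. If $b(s)>0$ for some $s$, then $P_su_0\ge0$ by \eqref{Trace}, so that $P_{s'}u_0\ge0$ and $b(s')\ge0$ for all $s'\ge s$. Consequently, there exists $s_0\in[0,\infty]$ such that $b\le0$ on $(0,s_0)$ and $b\ge0$ on $(s_0,\infty)$.

Set $m_i(s)=t_i^{-\al}\Ma(st_i^{-\al})$ for $i=1,2$. By \eqref{Heat}, the integral in \eqref{Sub} converges in $C^1[0,1]$, and
$$\ell(u(t_i))\;=\;\int_0^\infty b(s)\,m_i(s)\,ds.$$
The inequality $\ell(u(t_1))\ge0$ forces $s_0<\infty$. Besides, the condition $\al\le1/2$ gives $\sigma_\al(0)=c_2/c_1\ge0$, so that $s\,\sigma_\al(s)$ increases strictly on $[0,\infty)$. Taking the logarithmic derivative, we see that the ratio $m_2/m_1$ increases strictly as well. Therefore,
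$$\ell(u(t_2))\,-\,\frac{m_2(s_0)}{m_1(s_0)}\,\ell(u(t_1))\;=\;\int_0^\infty b(s)\Big(\frac{m_2(s)}{m_1(s)}-\frac{m_2(s_0)}{m_1(s_0)}\Big)m_1(s)\,ds\;>\;0.$$
This shows that $\ell(u(t_2))>0$, and $u(t_2)\ge0$ follows from \eqref{Type} and \eqref{Trace}.

\qed

\subsection{Proof of Part (b)}

We use the functions $\omega$, $f_0$ and $U_0=Gf_0$ introduced in the proof of Theorem B, whose construction only requires $\mu_1>0$. By \eqref{Asy}, the spectral theorem and \eqref{Up}, we have
\begin{equation}
\label{Two}
\Big|\,T\Ea(TL)g\,-\,c_1Gg\,+\,\frac{c_2}{T}\,G^2g\,\Big|\;\le\;\frac{C\,\|g\|}{T^2}\;\omega
\end{equation}
for all $g\in L^2$ and $T\ge1$. The condition $\al>1/2$ means that $c_2<0$. Since $U_0\ge0$, and $GU_0\ge c\,\omega$ by \eqref{Low}, the choice $g=f_0$ shows that
$$\inf_{(0,1)}\,\Ea(T_1L)f_0/\omega\;>\;0$$
for some $T_1=t_1^\al$ large enough. By \eqref{Up} and \eqref{Two}, the function $\Ea(T_1L)\omega/\omega$ is bounded. Hence, for $\eps>0$ small enough, the solution starting from
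$$u_0\;=\;f_0-\eps\,\omega$$
is positive on $(0,1)$ at time $t_1$. The function $u_0/\omega=\chi(x)(x-z_0)-\eps$ is negative on $(0,z_0]$ and increases on $[z_0,1)$, so that $S(u_0)=1$ for small $\eps$. Finally, \eqref{Two} gives
$$t^\al u(t)\;\longrightarrow\;c_1(U_0-\eps\,G\omega),\qquad t\to\infty.$$
This limit is negative at $x=1/2$, and it is positive at $x=3/4$ if $\eps$ is small enough.

\qed

\begin{Rem}
The monotonicity of $s\,\sigma_\al(s)$ used in Part (a) amounts to the log-concavity of $x\mapsto\Ma(e^x)$. This is the multiplicative strong unimodality of the positive $\al$-stable law, which holds if and only if $\al\le1/2$ by a theorem of Simon \cite{Si}. The two thresholds in Theorems B and C thus correspond to the additive and to the multiplicative strong unimodality of the random time in \eqref{Sub}.
\end{Rem}

\section{Proof of Theorem D}

We apply Theorem B to the flux $p\,\partial_xu$. Consider the operator
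$$L^*g\;=\;p\,(g'/w)'$$
on $L^2(dx/p)$, with Dirichlet conditions. It belongs to our class and its spectrum is negative. For $L$ itself we have $\mu_1=0$, and $e_1$ is constant. For $n\ge2$, the function $e_n^*=p\,e_n'/\sqrt{\mu_n}$ vanishes at both endpoints and satisfies $L^*e_n^*=-\mu_ne_n^*$. An integration by parts gives
\begin{equation}
\label{Dual}
\int_0^1(pf')\,e_n^*\,\frac{dx}{p}\;=\;\sqrt{\mu_n}\;\langle f,e_n\rangle,\qquad f\in H^1(0,1).
\end{equation}
This shows that $\{e_n^*,\,n\ge2\}$ is orthonormal. It is also complete, because every element of $L^2$ is of the form $pf'$, and \eqref{Dual} vanishes for all $n\ge2$ only if $f$ is constant. For $u_0\in C^1[0,1]$, applying \eqref{Dual} to $u_0$ and to $u(t)$ yields
\begin{equation}
\label{Flux}
p\,\partial_xu(t)\;=\;\Ea(t^\al L^*)(pu_0').
\end{equation}

A function $f\in C^1[0,1]$ is unimodal if and only if $-pf'$ is of type $(-,+)$. If $\al\le\al_*$, the first assertion hence follows from \eqref{Type} and \eqref{Flux} when $u_0$ is of class $C^1$. A continuous unimodal function is a uniform limit of smooth unimodal ones, and the general case follows from \eqref{Sub} and \eqref{Heat}.

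Suppose now $\al>\al_*$ and $t$ large. The proof of Theorem B (b) for $L^*$ provides a continuous function $g$ of type $(-,+)$ such that $\Ea(t^\al L^*)g$ takes alternating signs along an infinite monotone sequence. The function
$$u_0(x)\;=\;C\,-\int_0^x\frac{g(y)}{p(y)}\,dy$$
is unimodal, and it is positive if $C$ is large. By \eqref{Flux}, the solution $u(t)$ has infinitely many local maxima.

\qed

\section{Further remarks}

\subsection{The necessity of log-concavity}

Lemma \ref{Time} applies to any equation with memory whose solution is subordinated to the heat semigroup. The following converse shows that its hypothesis cannot be relaxed.

\begin{Propo}
Let $m$ be a non-negative continuous function on $[0,\infty)$ such that $m(s)=O(e^{-\lbd s})$ for every $\lbd>0$. The kernel $K=\int_0^\infty h_s\,m(s)\,ds$ is ${\rm TP}_2$ for every operator $L$ if and only if $m$ is log-concave.
\end{Propo}

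\proof
It remains to prove the only if part. Fix $v>0$ and take $Lf=\eps f''+vf'$ with Dirichlet conditions, which generates a Brownian motion with drift $v$ killed outside $(0,1)$. For $f\in C_c(0,1)$ extended by zero and $x\in(0,1)$, we have $P_sf(x)\to f(x+vs)$ boundedly as $\eps\to0$, whence
$$Kf(x)\;\longrightarrow\;\frac1v\int_x^1f(y)\,m\Big(\frac{y-x}{v}\Big)\,dy.$$
Let $0<x<x'<y<y'<1$, and let $f$ and $g$ be narrow non-negative bumps at $y$ and $y'$. We let $\eps\to0$ in the inequality $Kf(x)Kg(x')\ge Kg(x)Kf(x')$, and then we shrink the bumps. Since $v$ is arbitrary, this gives
$$m(s+a)\,m(s+b)\;\ge\;m(s)\,m(s+a+b)\qquad\mbox{for all $s,a,b>0$,}$$
which is the log-concavity of $m$.
\endproof

\subsection{Source terms}

The threshold $\al_*$ disappears when the sign change comes from a source which is constant, or grows like a power of the time.

\begin{Propo}
Let $\al\in(0,1)$, $\nu\ge0$, and let $f$ be a continuous function on $[0,1]$ with $S(f)\le1$. The solution of
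$$\partial_t^\al u\,=\,Lu\,+\,t^\nu f,\qquad u(0,\cdot)\,=\,0,$$
satisfies $S(u(t))\le1$ for all $t>0$.
\end{Propo}

\proof
Setting $\beta=\nu+1$ and using the two-parameter Mittag-Leffler function, we have
$$u(t)\;=\;\Gamma(\beta)\,t^{\al+\nu}E_{\al,\al+\beta}(t^\al L)f\;=\;\Gamma(\beta)\,t^{\al+\nu}\int_0^\infty P_{st^\al}f\;\phi(s)\,ds,$$
where $\phi(s)=\sum_{n\ge0}(-s)^n/(n!\,\Gamma(\beta-\al n))$ is a Wright function, which is positive and decays faster than any exponential. By Theorem D (b) (ii) in \cite{FS}, this function is log-concave on $[0,\infty)$ whenever $\beta\ge\al$. Lemma \ref{Time} completes the proof.
\endproof

\subsection{Open questions}

The second parts of Theorems B and C use the assumption $\mu_1>0$. When $\mu_1\le0$, their first parts and Theorem A still hold, but we do not know whether the thresholds $\al_*$ and $1/2$ are sharp. Remark \ref{Gap} (b) suggests that the answer may then depend on the operator. Our arguments also require coefficients which do not depend on time, so that the positive results say nothing about the intersections of two solutions of a semilinear equation.

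Finally, one may ask for a version of Lemma \ref{Time} of higher order. Suppose that $m$, extended by zero to the negative half-line, is a P\'olya frequency function of order $n$ in the sense of \cite{Kar}. Is the kernel $\int_0^\infty h_s\,m(s)\,ds$ then totally positive of order $n$ for every $L$? This is trivial for $n=1$, and it is Lemma \ref{Time} for $n=2$. For $n\ge3$, we have not found a substitute for the reduction to \eqref{Seg}.

\end{document}
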